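# Optimal Dependence on Accuracy for Clustering and Coverage in the Sliding Window Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Epasto, Mahdian, Mirrokni and Zhong gave $(1\pm\varepsilon)$-approximate sliding window algorithms for $\ell_p$ $k$-clustering and $k$-cover. We determine the optimal dependence on $\varepsilon$ for both problems, up to logarithmic factors.

For $k$-median, $k$-means and every $p\le 4.15$, it suffices to store $\widetilde O(k/\varepsilon^2)$ points. This is fewer than a strong coreset needs. For general $p$ the bound is $\widetilde O(\min\{k\varepsilon^{-\gamma},k^{2-2/\gamma}\varepsilon^{-2}\})$, where $\gamma=\max\{2,\frac{p^2(p-1)}{2p^2-2p+1}\}$. We prove a matching lower bound, in bits, for every one-pass algorithm that outputs centers, whenever $k\ge4\log_2(1/\varepsilon)$. For $k$-cover with $n$ sets, we reduce the space from $\widetilde O(n/\varepsilon^3)$ to the optimal $\widetilde O(n/\varepsilon^2)$.

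## 1 Introduction

In the sliding window model [DGIM02], an algorithm reads a stream once and must solve a problem on the last $W$ items. Smooth histograms [BO07] handle many objectives in this model, but they do not give $(1\pm\varepsilon)$-approximations for clustering or coverage. Epasto, Mahdian, Mirrokni and Zhong [EMMZ22] introduced bucketing-based sketches for these problems, with stated space bounds that grow as $\varepsilon^{-3}$.

In this work we find the correct powers of $\varepsilon$. Our summaries are accurate only on solutions that local exchanges cannot improve by much. This is enough for optimization, and it takes less space.

**Notation and Preliminaries.** At time $N$ the window is $X=(x_{N-W+1},\dots,x_N)$. The stream is independent of the algorithm's randomness. Space means the size of the maintained summary, in words unless stated otherwise. Uniform random numbers are kept to logarithmically many bits, which affects the outcome with negligible probability.

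We write $|\cdot|$ for the Euclidean norm. The power $p\ge1$ is a fixed real number, all constants may depend on it, and $a\lesssim b$ means $a=O(b)$. The notation $\widetilde O$ hides factors polylogarithmic in all parameters.

We use Bernstein's inequality in the following form. A sum of independent centered variables, each bounded by $b$ and with total variance $v$, has absolute value $O(\sqrt{qv}+qb)$ with probability $1-e^{-q}$. For even $q$, its moment form shows that $q$-wise independence suffices.

### 1.1 Our Results and Comparison to Prior Work

**$k$-Clustering.** For a multiset $X\subseteq[\Delta]^d$, let $\mathrm{cost}(X,C)=\sum_{x\in X}\mathrm{dist}(x,C)^p$. Let $\mathrm{OPT}$ be its minimum over *solutions*, that is, sets $C\subset\mathbb R^d$ of at most $k$ centers. Define
$$\gamma=\max\Big\{2,\ \frac{p^2(p-1)}{2p^2-2p+1}\Big\},\qquad \Gamma(\varepsilon)=\min\big\{\varepsilon^{-\gamma},\ k^{1-2/\gamma}\varepsilon^{-2}\big\}.$$
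For $1\le p\le4.15$ we have $\gamma=2$ and $\Gamma(\varepsilon)=\varepsilon^{-2}$.

**Theorem 1.1** (A simple version of Theorem 4.3). *There is a sliding window algorithm that stores $\widetilde O(k\,\Gamma(\varepsilon))$ points and, with probability $0.99$, outputs a solution of cost at most $(1+\varepsilon)\mathrm{OPT}$. Its space and update time are $\widetilde O(kd\,\Gamma(\varepsilon))$.*

**Theorem 1.2.** *Let $\varepsilon$ be small enough and let $k\ge4\log_2(1/\varepsilon)$. A one-pass algorithm that outputs a solution of cost at most $(1+\varepsilon)\mathrm{OPT}$ with probability $2/3$ needs $k\,\Gamma(\varepsilon)/\log^{O(1)}(1/\varepsilon)$ bits. This holds for insertion-only streams with $d=O(\log^2(1/\varepsilon))$ and $W,\Delta=\mathrm{poly}(k/\varepsilon)$.*

The table compares the bounds for large $k$, without logarithmic factors.

| Reference | Setting | Space |
|---|---|---|
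| [EMMZ22], as stated | sliding window | $(kd+d^{O(p)})\varepsilon^{-3}$ |
| [WZZ23] | sliding window | $kd\,\varepsilon^{-\max\{4,p+2\}}$ |
| [WWXZ26] | insertion-only | $kd\,\varepsilon^{-\max\{4,p+2\}}$ |
| [PSS26] | composable summary, $p=2$ | $kd\,\varepsilon^{-3}$ |
| Theorem 1.1 | sliding window, $p\le4.15$ | $kd\,\varepsilon^{-2}$ |
| Theorem 1.1 | sliding window, all $p$ | $kd\,\varepsilon^{-\gamma}$, with $\gamma\le\max\{2,p/2\}$ |

The algorithms of [WZZ23, WWXZ26] maintain strong coresets, which preserve the cost of every solution. These need $\Omega(k\varepsilon^{-p-2})$ points for large $k$ [HLW24]. The closest earlier work is that of Prabhu, Schwiegelshohn and Shyam [PSS26], who get below this barrier for $k$-means by preserving only a family of good solutions. Bansal et al. [BCP+24] obtain $\widetilde O(k/\varepsilon^2)$ points for $k$-means inputs that satisfy a stability assumption. We make no assumption on the input.

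For $p\ge7$ we have $\gamma>3.4$. Theorem 1.2 then shows that no algorithm returning centers or a coreset can meet the bound stated in [EMMZ22, Theorem 1.1]. The difficulty appears to lie in the sensitivity sampling theorem quoted in Appendix B of that paper, whose sample size lacks a factor for the dimension of the query space. We do not use that theorem.

Our bounds settle the number of stored points, and they settle the bit complexity when $d$ is polylogarithmic and at least a constant times $\log^2(1/\varepsilon)$. We do not determine the dependence on larger $d$. Theorem 1.2 does not cover algorithms that only estimate $\mathrm{OPT}$.

**$k$-Cover.** Here the stream consists of edges $(S,e)$, each saying that element $e$ belongs to set $S$. The goal is to choose $k$ of the $n$ sets so as to cover the most elements.

**Theorem 1.3** (A simple version of Theorem 3.3). *There is a sliding window algorithm for $k$-cover that uses $\widetilde O(n/\varepsilon^2)$ space and outputs a $(1-\varepsilon)$-approximate solution with probability $0.99$.*

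The previous bound was $\widetilde O(n/\varepsilon^3)$ [EMMZ22]. Even for insertion-only streams, the known bounds were $\widetilde O(n/\varepsilon^3)$ and $\widetilde O(nk/\varepsilon^2)$ [BEM17, MV19]; see [EEM+25] for turnstile streams. Assadi [Ass17] proved that $(1-\varepsilon)$-approximation needs $\widetilde\Omega(n/\varepsilon^2)$ space, already for constant $k$, and noted the gap of $1/\varepsilon$ for larger $k$. Theorem 1.3 closes this gap.

### 1.2 High-Level Ideas of Sampling via Exchange Arguments

In $k$-cover, elements of high degree are expensive to store. A solution that no swap improves leaves few of them uncovered, since otherwise a random set would be worth swapping in. Their contribution therefore has small variance, and we can sample them at a rate inversely proportional to their degree.

In clustering, the solutions that force strong coresets to be large serve a tight group of points from many distant centers. A nearly optimal solution can do this only in restricted ways. Its centers must be costly to delete, or one of them could be moved onto the group. They must also be costly to shift, or a short move would capture the whole group. These facts give the relevant centers short descriptions, which we use in a chaining argument of the kind developed in [CLSS22, BCP+24].

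For $p>2$ we also show that two such solutions have almost the same centers. A center can still shift slightly, according to whether it serves a light point on the boundary of its cluster. This remaining freedom determines $\gamma$, and the lower bound uses it to read one bit from each center.

## 2 An Algorithmic Framework for the Sliding Window Model

We use the guessing and eviction scheme of [EMMZ22], with buckets replaced by a slightly more general notion.

**Definition 2.1** (Retention rule). A retention rule marks each item as *live* or *dead* at each time, and attaches a record to each live item. Dead items stay dead. When a new item arrives, the updated mark and record of any item can be computed from the new item, its own record, and the records of later live items.

**Algorithm 1.** We are given a budget $b$ and one rule for each guess $o$ of $\mathrm{OPT}$, where $o$ ranges over powers of two.

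1. For each $o$, store the live items with their records. Initially $l_o=-\infty$.
2. Whenever more than $b$ items are stored for $o$, evict the oldest and set $l_o$ to its timestamp.
3. At query time $N$, select the smallest $o$ with $l_o\le N-W$. Return its stored items that lie in the window.

**Lemma 2.2.** *Suppose that for some guess $o'\le\mathrm{OPT}$, at most $b$ items of $X$ are live at each time up to $N$. Then Algorithm 1 selects a guess $o\le\mathrm{OPT}$ and returns exactly the items of $X$ that are live for $o$.*

*Proof.* By induction, the stored items are the live items with timestamp above $l_o$. Evicting an item of $X$ requires $b+1$ live items that are at least as recent. So $l_{o'}\le N-W$, and hence $o\le o'$. ∎

## 3 $k$-Cover in the Sliding Window Model

Assume that $k\le n$ and that $\varepsilon$ is below a small constant. Let $\Lambda=\ln(1/\varepsilon)/\varepsilon$ and $T=\lceil\Lambda n/k\rceil$.

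### 3.1 Offline Sketch via Degree-Dependent Subsampling

As in [BEM17], we first truncate degrees: each element keeps only its $T$ most recent distinct edges in the window. Let $\deg(e)$ and $F(P)$ denote degree and coverage after truncation. The true coverage of a family $P$ is at least $F(P)$.

**Lemma 3.1.** *We have $\max_{|P|=k}F(P)\ge(1-2\varepsilon)\mathrm{OPT}$ and $\sum_e\min\{1,k\deg(e)/n\}\le2\,\mathrm{OPT}$.*

*Proof.* If $\varepsilon k\le1$, nothing is truncated. Otherwise, replace $\lceil\varepsilon k\rceil\le2\varepsilon k$ random members of an optimal family by independent uniform sets. A covered element that was not truncated stays covered with probability at least $1-2\varepsilon$. A truncated element is covered with probability at least $1-e^{-\varepsilon kT/n}\ge1-\varepsilon$.

For the second claim, $k$ independent uniform sets cover $e$ with probability at least $\frac12\min\{1,k\deg(e)/n\}$. ∎

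Let $L=\Theta(\log(nW/\varepsilon))$ be a large enough even integer, and let $h$ be a $kL$-wise independent hash from elements to $(0,1]$. For a guess $o$, put
$$\rho=kL\Lambda^2/o,\qquad \lambda_e=\max\{1,k\deg(e)/n\},\qquad \pi_e=\min\{1,\rho/\lambda_e\}.$$
Note that $\lambda_e\le\min\{k,2\Lambda\}$. Element $e$ is *sampled*, with weight $1/\pi_e$, if $h(e)\le\rho/\lambda_e$. For any sum over elements, a hat denotes the corresponding weighted sum over the sample. A family $P$ of $k$ sets is *stable* if no single swap increases $\widehat F$ by more than $\widehat F(P)/k$.

**Lemma 3.2.** *Let $o\le\mathrm{OPT}$. With probability $1-e^{-L/2}$, every stable $P$ with $\widehat F(P)\ge\alpha\max\widehat F$ satisfies $F(P)\ge(\alpha-O(\varepsilon))\mathrm{OPT}$.*

*Proof.* Call $e$ *high* if $\lambda_e>1$. By Lemma 3.1 the number $H$ of high elements is at most $2\,\mathrm{OPT}$. Let $U(P)$ count the high elements that $P$ misses, and let $V(P)$ be the sum of their $\lambda_e$. Let $F_0(P)$ count the covered elements that are not high. Then $F=F_0+H-U$.

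For a sum $\sum_e a_e$ and even $q\le kL$, with probability $1-e^{-q}$ the sampling error is
$$O\Big(\sqrt{(q/\rho)\textstyle\sum_e a_e^2\lambda_e}+(q/\rho)\max_e|a_e|\lambda_e\Big).$$
Apply this to $H$ with $q=L$, using $\lambda_e\le k$. Apply it to $F_0,U,V$ with $q=kL$, using $\lambda_e\le2\Lambda$ and a union bound over the at most $n^k$ families. We get
$$|\widehat H-H|+|\widehat F_0-F_0|\lesssim\varepsilon\,\mathrm{OPT},\qquad |\widehat U-U|\lesssim\varepsilon(\sqrt{oV}+o),\qquad |\widehat V-V|\lesssim\sqrt{oV}+o.$$
Hence, for all $P$,
$$|\widehat F(P)-F(P)|\lesssim\varepsilon(\mathrm{OPT}+V(P)),\qquad V(P)\lesssim\widehat V(P)+\mathrm{OPT}.\tag{1}$$

Removing the least useful member of $P$ loses at most $\widehat F(P)/k$. Adding a uniform set gains at least $\widehat V(P)/k$ in expectation. So a stable $P$ has $\widehat V(P)\le2\widehat F(P)$. For small $\varepsilon$, (1) now gives $\widehat F(P)\lesssim\mathrm{OPT}$, and then $|\widehat F(P)-F(P)|\lesssim\varepsilon\,\mathrm{OPT}$.

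The same exchange shows that a maximizer $P^*$ of $F$ has $V(P^*)\le\mathrm{OPT}$. By (1) and Lemma 3.1, $\widehat F(P^*)\ge(1-O(\varepsilon))\mathrm{OPT}$. The lemma follows. ∎

### 3.2 Sliding Window Algorithm for $k$-Cover

**Theorem 3.3.** *There is a sliding window algorithm with space $O(n\varepsilon^{-2}\log^3(1/\varepsilon)\log^2(nW/\varepsilon))$ and update time $\widetilde O(k)$ that outputs a $(1-\varepsilon)$-approximate solution with probability $0.99$. In polynomial time it outputs a $(1-1/e-\varepsilon)$-approximate solution.*

*Proof.* Use the following rule for each guess $o\in[1,W]$. If $h(e)>\rho$, all edges of $e$ are dead. Otherwise, put $\theta_e=\rho n/(kh(e))\ge1$. The live edges of $e$ are its $\min\{T,\lfloor\theta_e\rfloor+1\}$ most recent distinct edges, each in its latest occurrence.

An element with $h(e)\le\rho$ is sampled exactly when $\deg(e)\le\theta_e$. In that case all its $\deg(e)$ edges are live. Otherwise it has more than $\theta_e$ live edges in the window. So the live edges of the window determine $\widehat F$.

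If $\deg(e)\le n/k$, the expected number of live window edges of $e$ is at most $\rho\deg(e)$. In every case it is at most
$$\int_0^\rho\min\{T,2\rho n/(kx)\}\,dx\lesssim(\rho n/k)\log\Lambda.$$
By Lemma 3.1, the expected total for the guess in $(\mathrm{OPT}/2,\mathrm{OPT}]$ is $O(nL\Lambda^2\log\Lambda)$. Let the budget be $1000$ times this bound. The number of live edges of $X$ does not decrease as $X$ arrives, so by Markov's inequality Lemma 2.2 applies with probability $0.999$.

Lemma 3.2 holds for all guesses $o\le\mathrm{OPT}$ by a union bound. A maximizer of $\widehat F$ is stable, which gives the first claim after rescaling $\varepsilon$. For the second, run the greedy algorithm on $\widehat F$ and then swap until the family is stable. Each swap multiplies $\widehat F$ by more than $1+1/k$, so there are $O(k)$ swaps. An update needs one evaluation of $h$ and $O(1)$ dictionary operations per guess. ∎

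## 4 $k$-Clustering in the Sliding Window Model

From now on, $L=L_0+\log_2(Wd\Delta/\varepsilon)$ and $m=L^{\kappa}\,\Gamma(\varepsilon)$, where $L_0$ and $\kappa$ are large constants and $\varepsilon\in(0,1/2)$.

### 4.1 Offline Sample Construction

Fix $f>0$, and let $r_j=(f/2^j)^{1/p}$ for $0\le j\le\log_2W$. The *level* $j(x)$ of a point $x$ is the largest $j$ such that at least $2^j$ points, among $x$ and those arriving after it, lie within distance $r_j$ of $x$. These are the radii of Mettu and Plaxton [MP03], computed against later points as in the reverse-order sampling of [BDM+20, WZZ23].

Sample each $x$ independently with probability $\pi_x=\min\{1,m2^{-j(x)}\}$ and give it weight $1/\pi_x$. Let $\widehat{\mathrm{cost}}(C)$ be the weighted cost of $C$ on the sample.

**Lemma 4.1.** *The number of points of level $j$ is $O(2^j(k+\mathrm{OPT}/f))$.*

*Proof.* Let $r=(f/2^{j+1})^{1/p}$. At most $2^{p+j+1}\mathrm{OPT}/f$ points are farther than $r/2$ from an optimal solution. In the ball of radius $r/2$ around an optimal center, all but the last $2^{j+1}$ points have level above $j$. ∎

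The next theorem is proved in Appendix A.

**Theorem 4.2.** *If $f\le\mathrm{OPT}/k$, then with probability $1-e^{-L}$ every solution $C$ satisfies*
$$|\widehat{\mathrm{cost}}(C)-\mathrm{cost}(X,C)|\le\frac{\varepsilon\,\mathrm{OPT}+(\mathrm{cost}(X,C)-\mathrm{OPT})}{L}.$$

### 4.2 Sliding Window Algorithm for $k$-Clustering

**Theorem 4.3.** *There is a sliding window algorithm that stores $O(kmL^2)$ points, with space and update time $\widetilde O(kdm)$, and has the following guarantee. If $\mathrm{OPT}=0$, it returns an optimal solution. Otherwise, with probability $0.99$, it returns a weighted sample on which every $\alpha$-approximate solution has cost on $X$ at most*
$$\Big(\alpha+\frac{\alpha-1+(\alpha+1)\varepsilon}{L-1}\Big)\mathrm{OPT}.$$
*For $\alpha\le1+\varepsilon/2$, this is at most $(1+\varepsilon)\mathrm{OPT}$.*

*Proof.* Keeping the latest occurrences of the $k+1$ most recent distinct points handles $\mathrm{OPT}=0$. Otherwise $2^{1-p}\le\mathrm{OPT}\le W(\sqrt d\Delta)^p$, so $O(L)$ guesses suffice.

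For a guess $o$, let $f=o/k$. The record of $x$ holds $x$, a uniform $u_x\in[0,1]$, and, for each $j$, the number of arrivals within distance $r_j$ from $x$ onwards. The point is live while $u_x\le m2^{-j(x)}$. Levels only increase, so this is a retention rule. The counters include all arrivals, whether live or dead. Hence the live points of $X$ at time $N$ form exactly the sample of Section 4.1.

Take the guess in $(\mathrm{OPT}/2,\mathrm{OPT}]$. Each prefix of $X$ has optimal cost at most $\mathrm{OPT}$. By Lemma 4.1, a Chernoff bound and a union bound over the $W$ prefixes, a budget of $O(kmL)$ satisfies Lemma 2.2 with probability $1-e^{-L}$.

Apply Theorem 4.2 to all guesses $o\le\mathrm{OPT}$. Suppose that an $\alpha$-approximate solution of the sample has cost $(1+x)\mathrm{OPT}$ on $X$. Comparing it with an optimal solution gives $1+x-(\varepsilon+x)/L\le\alpha(1+\varepsilon/L)$, which rearranges to the claim. ∎

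## A Analysis of the Offline Sample Construction

We prove Theorem 4.2. Write $a\preceq b$ for $a\le L^{O(1)}b$, with an exponent independent of $\kappa$. Put $s=L^4$. Since $\mathrm{OPT}>0$, we have $k<W$.

### A.1 Reduction to One Level and One Distance Scale

Levels with $2^j\le m$ contribute no error, so fix a level with $2^j>m$. Rescale distances so that $r_j=1$, and let $\mu$ give mass $2^{-j}$ to each point of $X$. Then
$$\Phi(C):=\int\mathrm{dist}(y,C)^p\,d\mu=\mathrm{cost}(X,C)/f,\qquad \Phi^*:=\min\Phi\ge k.$$
Let $Y$ be the set of points of level $j$. By Lemma 4.1, $\mu(Y)\lesssim\Phi^*$. Let $\widehat\mu$ give mass $1/m$ to each sampled point of $Y$, and put $\nu=\widehat\mu-\mu|_Y$.

For $E\in\{2^i\varepsilon\Phi^*:i\ge0\}$, let $K=\Phi^*+E$ and $\mathcal C_E=\{C:\Phi(C)\le K\}$. Note that $E\ge\varepsilon K/2$. We show that, with probability $1-e^{-2L}$,
$$\Big|\int\mathrm{dist}(y,C)^p\,d\nu\Big|\lesssim E/L^3\qquad\text{for all }E\text{ and all }C\in\mathcal C_E.\tag{2}$$
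Theorem 4.2 follows by taking the least $E$ with $C\in\mathcal C_E$ and summing over the $O(L)$ levels.

**Anchors.** Let $A\subseteq Y$ be a maximal set with pairwise distances above $4$. Assign each point of $Y$ to a nearest *anchor* $a\in A$, forming parts $Y_a$. Let $G_a$ be the union of $Y_a$ with $2^j$ points of $X$ within distance $1$ of $a$.

The sets $G_a$ are disjoint, and $G_a$ lies within distance $4$ of $a$. Its mass $\omega_a=\mu(G_a)$ lies between $1$ and $1+\mu(Y_a)$. At most $k$ anchors are within distance $2$ of an optimal solution, and for every other anchor the set $G_a$ costs at least $1$. Therefore
$$\omega(A):=\sum_{a\in A}\omega_a\lesssim\Phi^*,\qquad \sum_{a\in A}\omega_a(1+\mathrm{dist}(a,C))^p\lesssim\Phi(C).\tag{3}$$
By Bernstein's inequality, with probability $1-e^{-3L}$ we have $|\nu(Y_a)|\lesssim\omega_a\sqrt{L/m}$ for all $a$. On this event, $\widehat\mu(Y_a)\le2\omega_a$.

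**Distance scales.** For $t=1,2,4,\dots$, let $A_t=A_t(C)$ be the set of anchors with $t\le1+\mathrm{dist}(a,C)<2t$. For $A'\subseteq A_t$, define
$$g_{C,A'}(y)=\frac{\mathrm{dist}(y,C)^p-\mathrm{dist}(a,C)^p}{t^{p-1}}\quad\text{if }y\in Y_a\text{ with }a\in A',$$
and $g_{C,A'}(y)=0$ otherwise. Then $|g_{C,A'}|\lesssim1$, so
$$\Big|\int g_{C,A'}\,d\nu\Big|\lesssim\omega(A').\tag{4}$$
The integral in (2) equals
$$\sum_a\nu(Y_a)\,\mathrm{dist}(a,C)^p+\sum_tt^{p-1}\int g_{C,A_t}\,d\nu.$$
By (3), the first sum is $O(K\sqrt{L/m})=O(E/L^3)$. Also by (3),
$$|A_t|\le\omega(A_t)\lesssim M:=K/t^p.$$

Let $T=L^3/\varepsilon$. By (4), the terms with $t>T$ total $O(K/T)=O(E/L^3)$. The other terms total $O(T^p\Phi^*)$, which proves (2) when $E\ge L^3T^p\Phi^*$. This leaves $O(L)$ values of $E$ and $O(L)$ values of $t$. Fix one pair. It suffices to show, outside an event of probability $e^{-4L}$, that
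$$t^{p-1}\Big|\int g_{C,A_t}\,d\nu\Big|\lesssim E/s\qquad\text{for all }C\in\mathcal C_E.\tag{5}$$
We may assume $M\gtrsim1$, since otherwise $A_t$ is always empty. We may also assume $\delta_0:=tE/(sK)<1$, since otherwise (4) gives (5).

The following deterministic lemma is the main step.

**Lemma A.1** (Short descriptions). *Each $C\in\mathcal C_E$ has a set $A'\subseteq A_t$ with $\omega(A_t\setminus A')\lesssim E/(st^{p-1})$ and the following property. For each $\delta\in[\delta_0/2,1]$, a string of $\preceq M\,\Gamma(\delta/t)$ bits determines $A'$, and determines $\mathrm{dist}(y,C)$ up to $\pm6\delta$ for all $y\in\bigcup_{a\in A'}Y_a$. The decoder may depend on $X,j,E,t,\delta$, but not on $C$.*

*Proof of (5) from Lemma A.1.* By (4), the anchors outside $A'$ contribute $O(E/s)$. Let $\delta$ run through $1,\frac12,\frac14,\dots$, stopping at the first value that is at most $\delta_0$. There are $O(L)$ such values. Since $a\in Y_a$, each description gives a function $g^\delta$, supported on $\bigcup_{a\in A'}Y_a$, with $\|g^\delta-g_{C,A'}\|_\infty\lesssim\delta$.

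Set $g^2=0$, and write $g_{C,A'}$ as the sum of the links $g^\delta-g^{2\delta}$ and a remainder. The remainder contributes $O(t^{p-1}\delta_0M)=O(E/s)$.

A link at scale $\delta$ is bounded by $O(\delta)$, and its support has mass $O(M)$. Put $\eta=\delta/t$. As $C$ varies, the logarithm of the number of such links is $\preceq M\Gamma(\eta)$. By Bernstein's inequality and a union bound, with probability $1-e^{-5L}$ each of them contributes
$$\preceq t^{p-1}\delta M(\sqrt x+x)=K\eta(\sqrt x+x),\qquad\text{where }x=\Gamma(\eta)/m.$$
Now $\eta\ge\varepsilon/(4s)$, and $\eta^2\Gamma(\eta)=\min\{\eta^{2-\gamma},k^{1-2/\gamma}\}$. Hence $\eta^2\Gamma(\eta)\preceq\varepsilon^2\Gamma(\varepsilon)$, and so $x\preceq L^{-\kappa}(\varepsilon/\eta)^2$. Each link therefore contributes $\preceq L^{-\kappa/2}\varepsilon K$. For large $\kappa$ this is at most $E/(sL)$, and summing over $\delta$ gives (5). ∎

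### A.2 Describing a Single Center

The next lemma is the standard perceptron argument.

**Lemma A.2.** *Let $Z$ be a known set of at most $2W$ points, let $c\in\mathbb R^d$, and let $\rho=\mathrm{dist}(c,Z)$. Then $O(L(1+\rho^2/\delta^2))$ bits determine $|y-c|$ up to $\pm6\delta$ for all $y\in Z$.*

*Proof.* Let $b\in Z$ be nearest to $c$, and start with $v=0$. While some unit vector $u=\pm(y-b)/|y-b|$ with $y\in Z$ satisfies $\langle u,c-b-v\rangle>\delta$, add $\delta u$ to $v$. Each step lowers $|c-b-v|^2$ by at least $\delta^2$, so there are at most $\rho^2/\delta^2$ steps.

Record $b$, the steps, and $\tilde\rho=\delta\lfloor\rho/\delta\rfloor$. The number $|y-b|^2-2\langle y-b,v\rangle+\tilde\rho^2$ differs from $|y-c|^2$ by at most $2\delta|y-b|+2\delta\rho\le6\delta|y-c|$. Output the square root of its positive part. ∎

### A.3 Three Exchange Arguments

In this subsection, $t>100s$ and $\tau=(t/8)^p$. For a center $c$ of a solution $C$, let $V_c\subseteq X$ be its cluster, and put
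$$w_c=\mu(V_c),\qquad \phi_c=\int_{V_c}|y-c|^p\,d\mu,\qquad R_c=\mathrm{dist}(c,C\setminus\{c\}).$$
Call $c$ *firm* if $w_cR_c^p\ge\tau$. Call $C$ *separated* if at most $c_0M$ of its centers are not firm, where $c_0$ is a large constant.

**Lemma A.3** (Deleting centers). *If $C\in\mathcal C_E$ is not separated, then $\omega(A_t)\lesssim E/t^p$.*

*Proof.* At most $K/\tau=8^pM$ centers have $\phi_c>\tau$. So at least $3|A_t|$ centers are not firm and have $\phi_c\le\tau$. The graph joining each center to one nearest other center is $3$-colorable. Hence we can delete $|A_t|$ of these centers while keeping their nearest neighbors. Each deletion costs at most $2^{p-1}(\phi_c+w_cR_c^p)\le(t/4)^p$.

Now open a center at each $a\in A_t$. This saves at least $\omega_a((t-5)^p-4^p)\ge\omega_a(t/2)^p$ on $G_a$. The net saving is at least $\frac12\omega(A_t)(t/2)^p$, and it cannot exceed $E$. ∎

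Call $c$ *active* for an anchor $a$ if $|c-a|\le\mathrm{dist}(a,C)+8$. Every point of $G_a$ is served by a center active for $a$. For $p>2$, put $h=t^{p-1}/s^p$, and call $c$ *soft* if
$$\int_{V_c}\max\{1,|y-c|\}^{p-2}\,d\mu<2h.$$

**Lemma A.4** (Shifting centers). *Let $p>2$ and $C\in\mathcal C_E$. There is $A'\subseteq A_t$ with $\omega(A_t\setminus A')\lesssim E/(st^{p-1})$ such that only $O(M)$ soft centers are active for anchors of $A'$.*

*Proof.* Join $a\in A_t$ to each soft center $c$ that is active for $a$ and satisfies $\mu(G_a\cap V_c)\le\omega_a/2$. Take a maximal matching, and let $A'$ be the set of unmatched anchors. A soft center active for $a\in A'$ is either matched or serves more than half of $G_a$. So there are at most $|A_t|$ such centers.

For each matched pair $(a,c)$, move $c$ by distance $s$ toward or away from $a$, using independent fair coins. First keep the old assignment of points. The Hessian of $|z|^p$ has norm $p(p-1)|z|^{p-2}$. Thus the expected cost of $y\in V_c$ rises by $O(s^p\max\{1,|y-c|\}^{p-2})$. Each pair adds $O(s^ph)=O(t^{p-1})$ in total.

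Now consider $y\in G_a\setminus V_c$. With probability at least $1/4$, the center $c$ moves toward $a$ and the center of $y$ comes no closer to $y$. In that case the new position of $c$ is within $\mathrm{dist}(y,C)+16-s$ of $y$, and reassigning $y$ saves $\Omega(st^{p-1})$ per unit mass.

Since $s$ is large and $\omega_a\ge1$, the expected net saving is $\Omega(st^{p-1}\omega(A_t\setminus A'))$. It cannot exceed $E$. ∎

**Lemma A.5** (Averaging solutions). *Let $p>2$ and let $C,C'\in\mathcal C_E$ be separated. Put $\ell_c=(\tau/w_c)^{1/p}$. All but $O(M)$ centers $c\in C$ have distinct partners $c'\in C'$ with $w_{c'}\ge w_c/2$ and $z_c:=|c-c'|/\ell_c\le1$. Moreover, for every $z>0$,*
$$\#\{c:z<z_c\le2z\}\lesssim\frac{E+zK}{\tau z^p}.$$
*Quantities indexed by $c'$ refer to $C'$.*

*Proof.* Call a center $c$ of either solution *good* if it is firm and
$$\int_{V_c}\big(\mathrm{dist}(y,C)^p+\mathrm{dist}(y,C')^p\big)\,d\mu\le\frac{\tau}{4\cdot100^p}.$$
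All but $O(M)$ centers are good. A good center has $R_c\ge\ell_c$. Its *core* is the set of points of $V_c$ within distance $\ell_c/100$ of both solutions. By Markov's inequality, the core has mass at least $\frac34w_c$.

For good $c\in C$, let $c'$ be a nearest center of $C'$. Then $|c-c'|\le\ell_c/50\le R_c/50$, so the map $c\mapsto c'$ is injective. Discard the $O(M)$ pairs in which $c'$ is not good.

Each remaining pair has $\ell_{c'}\ge\ell_c/2$. Otherwise $w_{c'}>4w_c$, while the core of $c'$ lies at distance less than $R_c/2$ from $c$ and hence in $V_c$. This is impossible. It follows that $R_{c'}\ge\ell_c/2$. The core of $c$ lies within $3\ell_c/100<R_{c'}/2$ of $c'$, so $\mu(V_c\cap V_{c'})\ge\frac34w_c$.

A point of $V_c\triangle V_{c'}$ is at distance at least $\ell_c/4$ from the center whose cluster it misses. It is therefore at distance at least $\ell_c/5$ from both centers.

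For each pair with $z<z_c\le2z$, move both $c$ and $c'$ to their midpoint $\bar c$, keeping all assignments. On $V_c\cap V_{c'}$, Clarkson's inequality gives
$$|y-c|^p+|y-c'|^p-2|y-\bar c|^p\ge2^{1-p}|c-c'|^p.$$
So each pair saves $\Omega(w_c|c-c'|^p)=\Omega(\tau z^p)$ in the sum of the two costs. On $V_c\triangle V_{c'}$, the affected cost grows by a factor of $1+O(z)$. These increases total $O(zK)$. The net saving is at most $2E$, which gives the bound. ∎

### A.4 Proof of Lemma A.1

If $p>2$, $t>100s$ and $\mathcal C_E$ contains a separated solution, fix one such solution $C^0$. Otherwise let $C^0=\emptyset$. To *describe* a center is to apply Lemma A.2 with $Z=X\cup C^0$. Write $\rho_c=\mathrm{dist}(c,Z)$.

Listing $A'$ takes $O(LM)$ bits. A center active for an anchor of $A_t$ has $\rho_c\le10t$, so describing it takes $O(Lt^2/\delta^2)$ bits. Since $\Gamma(\delta/t)\ge t^2/\delta^2$, we can afford to describe any $\preceq M$ active centers.

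If $t\le100s$, then $k\le K=Mt^p\preceq M$. We take $A'=A_t$ and describe all active centers. If $t>100s$ and $C$ is not separated, Lemma A.3 lets us take $A'=\emptyset$. So assume that $t>100s$ and that $C$ is separated.

**The case $p\le2$.** Take $A'=A_t$ and describe all active centers. Only $O(M)$ of them are not firm or are the sole active center of some anchor. Any other active center has $R_c\le20t$, so firmness gives $w_c\gtrsim1$. Then $\rho_c^p\le\phi_c/w_c\lesssim\phi_c$, and hence $\rho_c^2\lesssim t^{2-p}\phi_c$. These centers take
$$O\big(L(k+t^{2-p}K/\delta^2)\big)=O(LMt^2/\delta^2)$$
bits in total.

**The case $p>2$.** Take $A'$ from Lemma A.4. Let $H^0$ be the set of centers of $C^0$ whose clusters have mass at least $h/2$. The string has two further parts:

1. a list of the set $D$ of centers of $H^0$ that are farther than $\delta$ from $C$;
2. a description of each center of $C$ that is active for an anchor of $A'$ and is farther than $\delta$ from $H^0$.

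The decoder outputs the least distance from $y$ to a point of $H^0\setminus D$ or to a described center. This is at least $\mathrm{dist}(y,C)-6\delta$. It is at most $\mathrm{dist}(y,C)+6\delta$, because the center serving $y$ is either described or within $\delta$ of $H^0\setminus D$.

It remains to count bits. Part 2 contains $O(M)$ soft centers. If $c$ is not soft and $w_c<h$, then the points with $|y-c|>1$ contribute at least $h$ to the integral defining softness. Hence $\phi_c\ge h\max\{1,\rho_c\}^2$. All such centers together take $O(LK/(h\delta^2))\preceq Mt/\delta^2$ bits.

The remaining centers in both parts have mass at least $h/2$. Apply Lemma A.5 to $(C^0,C)$ for part 1, and to $(C,C^0)$ for part 2. We can afford the $O(M)$ centers without partners. Every other center satisfies $|c-c'|>\delta$. In part 1 this is the definition of $D$. In part 2 it holds because $w_c\ge h$ implies $c'\in H^0$.

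Put $z_0=\delta/(st^{1/p})$. Mass at least $h/2$ gives $\ell_c\le st^{1/p}$, so $|c-c'|\le\delta z_c/z_0$. Thus $z_c>z_0$. Since $\rho_c\le|c-c'|$ in part 2, each center takes $O(L(z_c/z_0)^2)$ bits.

Group these centers into ranges $z<z_c\le2z$, where $z=2^iz_0\le1$. Since $z_0\ge E/(2s^2K)$, there are $O(L)$ ranges, and $E\preceq zK$ in each. By Lemma A.5, a range holds $\preceq Mz^{1-p}$ centers. It also holds at most $2k\lesssim Mb$ centers, where $b=\min\{k,t^p\}$. So a range takes
$$\preceq M\Psi\ \text{ bits},\qquad\text{where }\Psi=\min\{b,z^{1-p}\}\,(z/z_0)^2.$$

If $p\le3$, then $\Psi\le z_0^{-2}\preceq(t/\delta)^2$, as required. Suppose $p>3$, so that $2\le\gamma\le p-1$. For any $\xi\in[2,p-1]$, we have $\min\{b,z^{1-p}\}\le b^{1-\xi/(p-1)}z^{-\xi}$. Using $z\ge z_0$ and $t\ge b^{1/p}$, we get
$$\Psi\le b^{1-\frac{\xi}{p-1}}z_0^{-\xi}\preceq(t/\delta)^\xi\,b^{1-\frac{\xi}{p-1}}\,t^{-\xi\frac{p-1}{p}}\le(t/\delta)^\xi\,b^{1-\xi/\gamma}.$$
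The last step uses
$$\frac1{p-1}+\frac{p-1}{p^2}=\frac{2p^2-2p+1}{p^2(p-1)}\ge\frac1\gamma.$$
Taking $\xi=\gamma$ and $\xi=2$ gives $\Psi\preceq\Gamma(\delta/t)$. This proves Lemma A.1, and with it Theorem 4.2. ∎

## B $\widetilde\Omega(k\,\Gamma(\varepsilon))$ Space is Necessary for $k$-Clustering

We prove Theorem 1.2 by a one-way communication argument. Alice inserts points and sends the memory state to Bob, who inserts more points and reads the centers. We first allow real coordinates and masses. A *pin* is a point of very large mass, which forces a center to lie essentially on it.

### B.1 The Instance

Let $\ell\ge8$ and $B\ge1$ be integers, with $B=1$ if $\gamma=2$. In this appendix $n=2^\ell$. Set
$$t=2^pB^{1/p},\quad R=\tfrac12t^{1/p},\quad \eta=\frac1{4\sqrt{n\ell}},\quad \beta=c_1R^{-p},\quad U=c_2B,\quad w=c_3\ell^{3p}t^{p-1},$$
where $c_1,c_2,c_3$ are large constants chosen in this order. Note that $1\le R\le t/2$.

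We use three mutually orthogonal subspaces, containing:

- unit vectors $v_1,\dots,v_B$ with pairwise inner products at most $1/2$, in dimension $O(\log 2B)$;
- the unit vectors $\psi(x)=\tilde x\otimes\tilde x/(\ell+1)$ for $x\in\{0,1\}^\ell$, where $\tilde x=(1,(-1)^{x_1},\dots,(-1)^{x_\ell})$;
- one further unit vector $e$.

The instance consists of *blocks*, translated so that their mutual distances exceed three times the largest block diameter. Every block contains a pin, so a center serves points only in its nearest block. The blocks are arranged in *groups* of $B$.

**Alice's points.** For each block, Alice has $B$ sign strings $z^i$, indexed by the nonzero $q\in\{0,1\}^\ell$. She encodes them by a Hadamard transform, as in [DY08]. She puts mass $a_{i,x}/2$ at each of the two points $v_i\pm\psi(x)$, where
$$a_{i,x}=\frac1{Bn}\Big(1+\eta\sum_{q\ne0}z^i_q(-1)^{\langle x,q\rangle}\Big).$$
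The strings are independent and uniform among those for which every $a_{i,x}\ge1/(2Bn)$. By Hoeffding's inequality, at least half of all strings qualify. Alice's total mass in a block is $1$, and for $q\ne0$,
$$\sum_{x:\ \langle x,q\rangle\text{ even}}a_{i,x}=\frac{1+\eta z^i_q}{2B}.\tag{6}$$
Write $\zeta_\pm=(1\pm\eta)/(2B)$ for the two possible values.

**Bob's points.** Bob has an index in $[B]$ and a vector $q\ne0$. The index selects one block in each group. In every other block he puts a single pin at the origin. In a selected block he builds, for each $i$, a *switch* with *base* $b_i=(t+1)v_i$. It consists of:

- two *heavy* points $b_i\pm e/w$, each of mass $w/2$;
- a *light* point $b_i+Rv_i$ of mass $\beta$;
- a pin at $b_i+(R+R')v_i$, where $R'\in[0.9R,1.1R]$ is fixed below.

He also adds pins that capture the points with $\langle x,q\rangle$ odd. For odd $j\le\ell$, the polynomial $F_j(x)=1-(\langle x,q\rangle-j)^2/\ell^2$ has degree two and takes values in $[0,1]$. By Parseval's identity, $F_j(x)=(\ell+1)\langle\psi(x),u_j\rangle$ for a vector $u_j$ in the second subspace with $|u_j|\le1$. Bob puts pins at $\pm\frac t2u_j+\alpha_je$, choosing $\alpha_j\ge0$ so that their squared norm is
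$$t^2-1+\frac{t}{\ell+1}\Big(1-\frac1{2\ell^2}\Big).$$

The number of centers is the number of pins plus the number of switches. This is at most $3B+\ell$ per group. We use $\lfloor k/(3B+\ell)\rfloor$ groups and pad to $k$ with isolated pins.

**Distances.** A point $v_i\pm\psi(x)$ has squared distance $t^2+1$ to $b_i$. Its squared distance to any other base, and to the pin of any switch, is at least $(t+\frac12)^2+1$. Its squared distance to the nearer of the two pins for $j$ is
$$t^2+1+\frac{t}{\ell^2(\ell+1)}\Big((\langle x,q\rangle-j)^2-\frac12\Big).$$
Hence there is $\theta=\Theta(\ell^{-3})$, with $\theta\le1/10$, for which the following holds.

**Fact B.1.** *Suppose that the centers of a selected block are its pins and one point within distance $\theta$ of each base. Then the center near $b_i$ serves, among Alice's points, exactly the $v_i\pm\psi(x)$ with $\langle x,q\rangle$ even. Pins serve the rest. All of Alice's points are served at distance at most $t+2$.*

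We call the points served from near $b_i$ the *load* of switch $i$. By (6), the load has mass $\zeta_+$ or $\zeta_-$, according to the sign $z^i_q$. We also note that each base and light point is at distance at least $t\ge2R$ from all bases and pins outside its own switch.

### B.2 A Switch Reveals Its Load

Let $\lambda(u)=((t+u)^2+1)^{p/2}$, and define
$$P_\pm(u)=w(u^2+w^{-2})^{p/2}+\zeta_\pm\lambda(u),\qquad Q_\pm(u)=P_\pm(u)+\beta|R-u|^p.$$
Here $P_\pm(u)$ is the cost of serving the heavy points and the load from $b_i+uv_i$, and $Q_\pm(u)$ also includes the light point. These point sets are symmetric about the line $\mathbb Rv_i$. By convexity, no center off this line does better than the best center on it.

Put
$$D_\pm=\min Q_\pm-\min P_\pm,\qquad I=D_+-D_-,\qquad \beta R'^p=\tfrac12(D_++D_-).$$
We have $Q_\pm(0)\le U<w(R/10)^p$, so all four minimizers satisfy $|u|\le R/10$. Hence $D_\pm\in[\beta(0.9R)^p,\beta(1.1R)^p]$, and $R'$ lies in the promised range.

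**Lemma B.2.** $I\ge n^{-1/2}B^{-1/\gamma}\ell^{-O(1)}$.

*Proof.* If $\gamma=2$, let $\delta=w^{-2}$. Otherwise $p>4$, and we let $\delta=(wR)^{-1/(p-1)}\ge1/w$. In both cases $\delta\le1/2$, and
$$\tfrac1pQ_+'(\delta)\le w\delta(\delta^2+w^{-2})^{p/2-1}+(t+2)^{p-1}/B-\beta(R/2)^{p-1}.$$
In the first case $R=1$ and the first term is at most $1$. In the second case the first term is at most $2^pw\delta^{p-1}=2^p/R$. The second term is $O(1/t)=O(1/R)$. The subtracted term is $c_12^{1-p}/R$. So $Q_+'(\delta)<0$ for large $c_1$, and $Q_+$ is minimized at some $u\ge\delta$. Therefore
$$\min Q_+-\min Q_-\ge(\eta/B)\lambda(\delta).$$
The minimizer of $P_-$ lies in $[-t,0]$, so $\min P_+-\min P_-\le(\eta/B)\lambda(0)$. Thus
$$I\ge(\eta/B)\,\delta\,\lambda'(0)\gtrsim\eta\delta/t.$$
If $\gamma=2$, then $B=1$ and $\delta/t=\ell^{-O(1)}$. Otherwise $\delta/t\ge\ell^{-O(1)}t^{-2-1/(p(p-1))}$, and $2+\frac1{p(p-1)}=p/\gamma$. ∎

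A switch has two options. Its light point can go to the pin, at best total cost $\min P_\pm+\beta R'^p$, or to the center near the base, at best total cost $\min Q_\pm$. The pin option is cheaper by $I/2$ when the load is $\zeta_+$. It is more expensive by $I/2$ when the load is $\zeta_-$.

Let $V$ be the total cost when every switch takes its cheaper option and Alice's other points go to their nearest pins. Then $\mathrm{OPT}\le V$. A selected block contributes at most $U$ to $V$, and any other block contributes at most $1$. So $V$ is at most a constant times the number of switches.

Suppose that $C$ contains all pins, and call its other centers *free*. Bob decodes a switch as follows. He takes the free center nearest to the base, and replaces it by the base if it is farther away than $\theta$. He answers $-1$ if the result is within distance $R'$ of the light point, and $+1$ otherwise.

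**Lemma B.3.** *Bob makes at most $2(\mathrm{cost}(C)-V)/\min\{1,I\}$ errors.*

*Proof.* Let $J$ be the number of bases with no free center within distance $R/10$. The heavy points of each such base cost at least $w(R/20)^p\ge4U$. Assign each free center to its nearest block. Call a block *regular* if it has one free center within $R/10$ of each base and no other free centers.

There are no more free centers than switches, so at most $2J$ blocks are irregular. Together they cost at least $4UJ$, and they contribute at most $2UJ$ to $V$. Their excess cost is thus at least $2UJ$, which is at least their number of switches.

Consider a regular selected block. The heavy points of each switch go to its own free center, and its light point goes to that center or to its own pin. Move every free center that is farther than $\theta$ from its base back to the base. We claim that the cost does not rise.

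A center displaced by $\rho>\theta$ had cost at least $w\rho^p$ on its heavy points. After the move, its heavy and light points cost at most $1+c_1\le w\rho^p/2$. If $\rho^*$ is the largest displacement, the cost of Alice's points rises by at most $p(t+2)^{p-1}\rho^*\le w(\rho^*)^p/2$. Both inequalities hold for large $c_3$, and the claim follows.

Fact B.1 now applies, so the cost of the block splits over its switches and the points served by pins. Each wrong answer corresponds to a more expensive option and adds at least $I/2$ to the excess. Regular blocks without switches have no excess. ∎

### B.3 Proof of Theorem 1.2

Let $\varepsilon'=\varepsilon\log^{c}(1/\varepsilon)$ for a large constant $c$. If $\gamma>2$, take $B=\lfloor\min\{k/6,(16\varepsilon')^{-\gamma}\}\rfloor$. Let $n$ be the largest power of two that is at most $\varepsilon'^{-2}B^{-2/\gamma}$. Then $8\le\ell\le2\log_2(1/\varepsilon)$ and $3B+\ell\le k$. The dimension is $O(\log^2(1/\varepsilon))$.

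All masses other than those of pins, and all distances between Bob's points, lie between $1/\mathrm{poly}(k/\varepsilon)$ and $\mathrm{poly}(k/\varepsilon)$. Bob has more than $k$ points, so $\mathrm{OPT}\ge1/\mathrm{poly}(k/\varepsilon)$. Give each pin a large enough polynomial mass. Any $2$-approximate solution then has a distinct center very close to each pin. By Minkowski's inequality, moving these centers onto the pins multiplies the cost by at most $1+\varepsilon$.

By the same inequality, rounding coordinates and masses to a fine enough polynomial precision changes every cost by a factor of $1\pm\varepsilon$. After scaling and translating, we obtain a stream over $[\Delta]^d$ whose length and $\Delta$ are both $\mathrm{poly}(k/\varepsilon)$. Alice's part does not depend on Bob's input.

Thus, with probability $2/3$, Bob obtains a solution that contains all pins and has cost at most $(1+O(\varepsilon))V$. By Lemmas B.2 and B.3 and the choice of $c$, he then decodes at least $90\%$ of the switches correctly.

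As Bob's input varies, each of Alice's signs is queried exactly once. So the memory state predicts her signs with average success probability at least $0.6$. Her input has entropy at least $254/255$ per sign, and the binary entropy of $0.6$ is below $0.98$. By Fano's inequality, the memory holds $\Omega(1)$ bits per sign. The number of signs is
$$\Big\lfloor\frac{k}{3B+\ell}\Big\rfloor B^2(n-1)\gtrsim\frac{k\,B^{1-2/\gamma}}{\ell\,\varepsilon'^2}\ge\frac{k\,\Gamma(\varepsilon)}{\log^{O(1)}(1/\varepsilon)}.\qquad∎$$
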